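\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\def\dd{\mathrm{d}}
\def\ii{\mathrm{i}}
\def\ee{\mathrm{e}}
\def\up{\uparrow}
\def\dn{\downarrow}
\def\vac{|0\rangle}
\def\pf{\noindent\textit{Proof.}\ }
\def\endpf{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Exact Fulde-Ferrell pairing with a prescribed momentum in a periodically driven two-channel Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a driven, spin-balanced lattice Fermi gas in which the momentum of the Cooper pairs is fixed exactly by a traveling wave.
The drive couples the atoms to an auxiliary level that takes part in a Feshbach resonance.
At two-photon resonance the gas has a many-body dark state.
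This state solves the time-dependent Schr\"odinger equation for every frequency, coupling, filling and lattice size,
and it has off-diagonal long-range order at any chosen momentum.
Without a mean-field approximation, we prove that it is the unique ground state of the high-frequency effective Hamiltonian.
We also prove a pairing gap that is uniform in size and filling, a positive phase stiffness,
and matching bounds of order $\ell^{-2}$ on the collective gap of a lattice of side $\ell$.
The solution covers overlapping pairs and arbitrary dispersive bands, and the pair momentum cannot be gauged away.
In contrast, the drive phase in the lattice model of Zheng and Wang, which motivated this work, drops out of all atomic correlations in equilibrium.
\end{abstract}

\maketitle

\section{Introduction}

Light fields can shape both the motion and the interactions of ultracold atoms,
and periodic driving is now a standard way to obtain Hamiltonians that are not available in static systems \cite{eckardt}.
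A long-standing target is the Fulde-Ferrell (FF) phase, in which Cooper pairs condense at a nonzero momentum \cite{ff,lo}.
Several proposals replace the usual spin imbalance by a drive.
They hybridize orbital bands \cite{zqzz}, reverse the sign of the pair hopping \cite{ka}, or dress the closed-channel molecule \cite{hhl}.

Zheng and Wang \cite{zw} aimed at full control: a pair momentum whose magnitude and direction are read directly from a traveling wave that acts on the atoms alone.
Their derivation drops rapidly oscillating terms and replaces the molecular field by a uniform number.
Exact states with finite-momentum pairing are known in other settings.
These include $\eta$-pairing models with on-site pairs \cite{yang89,bks,mc},
flat bands \cite{qgn,wws,wly}, and interactions that are local in momentum space \cite{setty}.
To our knowledge, no exact solution has combined a freely chosen momentum with short-range couplings, a dispersive band and extended pairs.

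Here we give such a solution and obtain it from a periodic drive.
We add one atomic level to the two-channel model.
The drive and the Feshbach coupling then populate this level with amplitudes that cancel in a particular paired state.
The wave function of the pairs in that state is the inverse of the matrix of drive amplitudes, so a traveling wave fixes their momentum.

Section \ref{sec-model} explains why the model of Ref.~\cite{zw} has to be changed and defines the new one.
Section \ref{sec-driven} gives the exact Floquet state and the effective Hamiltonian.
Long-range order, uniqueness, the gaps and the stiffness are proved in Sec.~\ref{sec-exact}.
Section \ref{sec-exp} lists the experimental requirements.
Section \ref{sec-diss} compares the results with earlier work and states their limits, and Sec.~\ref{sec-summary} concludes.

\section{Model Hamiltonian}\label{sec-model}

We use a periodic cubic lattice of side $\ell\ge3$ in any dimension $d$, with $V=\ell^d$ sites.
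Both $\hbar$ and the lattice spacing are set to one.
Sites $j,l$ and momenta $k,q,Q$ are $d$-component vectors, and $c_j=V^{-1/2}\sum_k\ee^{\ii k\cdot j}c_k$.
The operators $c_{j\sigma}$ annihilate fermionic atoms and $b_j$ annihilates a bosonic molecule.

Before its mean-field step, the effective Hamiltonian of Ref.~\cite{zw} reads
\begin{equation}
H_\eta=-\tilde t\sum_{\langle jl\rangle\sigma}(c^\dag_{j\sigma}c_{l\sigma}+\mathrm{H.c.})+E_b\sum_jb_j^\dag b_j
+\tilde U\sum_j(\ee^{-\ii\phi_j}b_j^\dag c_{j\up}c_{j\dn}+\mathrm{H.c.}),\qquad \phi_j=\eta\pi j_x ,
\label{eq-zw}
\end{equation}
apart from the chemical potential.

\begin{proposition}
At fixed particle number, every atomic correlation function in a Gibbs state of $H_\eta$, including its zero-temperature limit, is independent of $\eta$.
\end{proposition}

\pf The unitary $\exp(\ii\sum_j\phi_jb_j^\dag b_j)$ maps $H_\eta$ to $H_{\eta=0}$ and commutes with every $c_{j\sigma}$. \endpf

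The pair momentum found in Ref.~\cite{zw} therefore comes from the assumption $b_j=b$.
The molecules in Eq.~(\ref{eq-zw}) do not hop, so they absorb the phase at no cost.
Restoring their hopping makes the phase physical.
One then expects atoms and molecules to share the momentum in a proportion that depends on density and coupling.
Locking the pairs to the drive requires a further ingredient.

We introduce a second atomic level $f_{j\sigma}$ and consider
\begin{equation}
\mathcal H(t)=\sum_{jl\sigma}\varepsilon^f_{jl}f^\dag_{j\sigma}f_{l\sigma}+E_bN_b+T_b
+\sum_{j\sigma}\Big[f^\dag_{j\sigma}\Big(\ee^{-\ii\omega t}\sum_lR_{jl}c_{l\sigma}-s_\sigma g\,b_jc^\dag_{j\bar\sigma}\Big)+\mathrm{H.c.}\Big].
\label{eq-model}
\end{equation}
Here $s_\up=1$, $s_\dn=-1$, and $\bar\sigma$ is the spin opposite to $\sigma$.
The Hermitian matrix $\varepsilon^f$ contains the energy and hopping of the $f$ atoms.
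The static coupling $g>0$ converts a molecule into an on-site singlet of one $c$ atom and one $f$ atom.
The molecular kinetic energy is
\begin{equation}
T_b=\sum_q\epsilon_b(q)\,b_q^\dag b_q,\qquad
\epsilon_b(q)=2t_b\sum_{a=1}^d(1-\cos q_a),\qquad
\lambda\equiv\min_{q\ne0}\epsilon_b(q)=4t_b\sin^2(\pi/\ell),
\end{equation}
with $t_b>0$. The symbol $b_0$ always denotes the mode $q=0$.
The $c$ atoms have zero energy and move only through the $f$ level.
We write $N_c$, $N_f$ and $N_b$ for the number operators.
The total $\mathcal N=N_c+N_f+2N_b$ and the spin $S^z$ are conserved, and each sector of fixed $\mathcal N$ has finite dimension.

The only drive is the Raman term, with frequency $\omega$ and amplitudes $R_{jl}$.
Throughout the paper we assume
\begin{equation}
E_b=\omega,\qquad R=R^T,\qquad R\ \text{invertible}.
\label{eq-assume}
\end{equation}
The first condition is a two-photon resonance.

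Our main example is a traveling wave,
\begin{equation}
R_{j,j-x}=\kappa(x)\,\ee^{-\ii Q\cdot(j-x/2)},\qquad Q\in(2\pi/\ell)\mathbb Z^d,
\label{eq-wave}
\end{equation}
whose phase is that of the wave at the midpoint of the two sites.
The overlap $\kappa(x)$ is real and even, has finite range less than $\ell/2$, and satisfies
\begin{equation}
\hat\kappa(p)=\sum_x\kappa(x)\ee^{-\ii p\cdot x}>0\quad\text{for all }p.
\end{equation}
A purely on-site coupling is allowed.
Equation (\ref{eq-wave}) is symmetric, and
\begin{equation}
\sum_lR_{jl}c_{l\sigma}=V^{-1/2}\sum_kh(k)\,\ee^{\ii(k-Q)\cdot j}c_{k\sigma},\qquad
h(k)=\hat\kappa(k-Q/2)=h(Q-k).
\label{eq-hk}
\end{equation}

\section{Periodically driven engineering}\label{sec-driven}

Write the state as $\ee^{-\ii\omega t(N_f+N_b)}\psi(t)$.
Then $\psi(t)$ evolves exactly under the static Hamiltonian
\begin{equation}
K=-\sum_{jl\sigma}\Gamma_{jl}f^\dag_{j\sigma}f_{l\sigma}+T_b+\sum_{j\sigma}(f^\dag_{j\sigma}D_{j\sigma}+D^\dag_{j\sigma}f_{j\sigma}),
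\label{eq-K}
\end{equation}
where $\Gamma=\omega-\varepsilon^f$ is the detuning matrix and
\begin{equation}
D_{j\sigma}=\sum_lR_{jl}c_{l\sigma}-s_\sigma g\,b_jc^\dag_{j\bar\sigma}.
\label{eq-D}
\end{equation}
Define
\begin{equation}
A^\dag=b_0^\dag+\frac g{\sqrt V}\sum_{jl}(R^{-1})_{jl}\,c^\dag_{j\up}c^\dag_{l\dn},\qquad
\Psi_N=(A^\dag)^N\vac .
\label{eq-Psi}
\end{equation}
The vector $\Psi_N$ is nonzero because it contains $(b_0^\dag)^N\vac$.

\begin{theorem}[Exact Floquet state]\label{th-floquet}
For every $N$, $\ell$, $\omega$, $g$ and $\varepsilon^f$, the state $\ee^{-\ii\omega tN_b}\Psi_N$ solves the Schr\"odinger equation of $\mathcal H(t)$.
All its equal-time atomic correlations are constant in time.
Both statements remain true if one adds to $\mathcal H(t)$ any term that annihilates the states with $N_f=0$.
\end{theorem}

\pf The canonical commutation relations give
\begin{align}
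[D_{j\up},A^\dag]&=\frac g{\sqrt V}\Big[\sum_l(RR^{-1})_{jl}c^\dag_{l\dn}-c^\dag_{j\dn}\Big]=0,\\
[D_{j\dn},A^\dag]&=\frac g{\sqrt V}\Big[c^\dag_{j\up}-\sum_l\big(R(R^{-1})^T\big)_{jl}c^\dag_{l\up}\Big]=0.
\end{align}
The operators $f_{j\sigma}$ and $b_{q\ne0}$ also commute with $A^\dag$.
All these operators annihilate the vacuum, so
\begin{equation}
D_{j\sigma}\Psi_N=f_{j\sigma}\Psi_N=b_{q\ne0}\Psi_N=0.
\label{eq-dark}
\end{equation}
Hence $K\Psi_N=0$.
The factor $\ee^{-\ii\omega tN_b}$ commutes with all atomic operators and keeps $N_f=0$, which proves the remaining statements. \endpf

The state absorbs no net energy over a period.
It is unaffected by potentials acting on the $f$ atoms, by their collisions, and by their loss.

To relate $\Psi_N$ to a ground state, take the drive frequency above the $f$ band, so that $\Gamma>0$.
Eliminating the $f$ level gives
\begin{equation}
H=\sum_{jl\sigma}M_{jl}D^\dag_{j\sigma}D_{l\sigma}+T_b,\qquad M=\Gamma^{-1}.
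\label{eq-H}
\end{equation}
The precise meaning of this step is as follows.
Replace $\Gamma$ by $\nu^2\Gamma$ and $(R,g)$ by $\nu(R,g)$, which changes neither $H$ nor $\Psi_N$.
Put $F=\sum\Gamma_{jl}f^\dag_{j\sigma}f_{l\sigma}$ and $C=\sum f^\dag_{j\sigma}D_{j\sigma}$ with the original parameters.
At fixed $\mathcal N$ and $\ell$, the block of $K$ with $N_f\ge1$ is $-\nu^2F+O(\nu)$.
For bounded $z$, the Schur complement of $K-z$ on the subspace $N_f=0$ is therefore
\begin{equation}
T_b+C^\dag F^{-1}C-z+O(\nu^{-1})=H-z+O(\nu^{-1}).
\end{equation}
As $\nu\to\infty$, the eigenvalues of $K$ that stay bounded converge to those of $H$, with multiplicity.
The others lie at order $-\nu^2$.

From now on $H$ acts on the $c$ atoms and the molecules, and $M$ may be any positive definite matrix.
A single atom moves under the Hamiltonian $R^\dag MR$.
For the wave (\ref{eq-wave}) and a translation-invariant $M$ with Fourier transform $M(p)$, its band is
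\begin{equation}
\epsilon(k)=h(k)^2M(k-Q).
\label{eq-band}
\end{equation}
The family (\ref{eq-H}) thus contains every positive band, for every $Q$ and every $\kappa$.

\section{Exact results}\label{sec-exact}

\subsection{Long-range order}

The pair operators and the pair momentum distribution are
\begin{equation}
P_q=V^{-1/2}\sum_j\ee^{-\ii q\cdot j}c_{j\dn}c_{j\up}=V^{-1/2}\sum_kc_{q-k\dn}c_{k\up},\qquad
\mathcal P(q)=\langle P_q^\dag P_q\rangle .
\end{equation}
Off-diagonal long-range order \cite{yang62} at momentum $Q$ means that $\mathcal P(Q)$ grows like $V$.
We abbreviate $\int_p=\int_{[-\pi,\pi]^d}\dd^dp/(2\pi)^d$.

\begin{theorem}[FF order]\label{th-order}
Let $R$ be the traveling wave (\ref{eq-wave}).
Let $\ell\to\infty$ with $N/V\to\rho>0$, along any sequence of allowed $Q$.
Let $w>0$ be the unique solution of
\begin{equation}
\rho=\frac{w^2}{g^2}+\int_p\frac{w^2}{\hat\kappa(p)^2+w^2}.
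\label{eq-number}
\end{equation}
Then, in the normalized state $\Psi_N$,
\begin{equation}
\frac{\mathcal P(Q)}V\to\Big[\int_p\frac{w\,\hat\kappa(p)}{\hat\kappa(p)^2+w^2}\Big]^2>0,\qquad
\mathcal P(q)\le1\quad\text{for all }q\ne Q .
\label{eq-odlro}
\end{equation}
Moreover, $\langle c^\dag_{k\sigma}c_{k\sigma}\rangle=w^2/[h(k)^2+w^2]+o(1)$ uniformly in $k$.
\end{theorem}

\pf By Eq.~(\ref{eq-hk}),
\begin{equation}
A^\dag=b_0^\dag+\frac g{\sqrt V}\sum_k\frac{c^\dag_{k\up}c^\dag_{Q-k\dn}}{h(k)} .
\end{equation}
Hence $\Psi_N$ is a superposition of orthogonal states labeled by the set $I$ of occupied pairs $(k\!\up,\,Q-k\!\dn)$, with $N_b=N-|I|$.
The probability of $I$ is proportional to
\begin{equation}
\frac1{(N-|I|)!}\prod_{k\in I}\frac{g^2}{Vh(k)^2}.
\label{eq-weight}
\end{equation}

Let $w_\ell$ solve Eq.~(\ref{eq-number}) with $N/V$ in place of $\rho$ and the lattice average over $k$ in place of the integral.
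The right side is strictly increasing in $w$, and the Riemann sums converge, so $w_\ell\to w$.
Take independent Bernoulli variables $n_k$ with means $w_\ell^2/[h(k)^2+w_\ell^2]$, and an independent Poisson variable with mean $Vw_\ell^2/g^2$.
Their sum $Z$ has mean $N$ and variance at most $N$.
Conditioned on $Z=N$, the set $\{k:n_k=1\}$ has the law (\ref{eq-weight}).

Darroch's theorem \cite{darroch} states that if a sum of independent Bernoulli variables has an integer mean, this mean is a most probable value.
It applies to $Z$, because a Poisson variable is a limit of binomial variables with the same mean.
Chebyshev's inequality then gives $\mathrm{Prob}(Z=N)\ge3/(16\sqrt N+4)$.

Before conditioning, Hoeffding's inequality shows that $V^{-1}\sum_kn_k$ and $V^{-1}\sum_k(1-n_k)/h(k)$ deviate from their means by any fixed amount with probability exponentially small in $V$.
Conditioning multiplies this probability by at most $O(\sqrt V)$.
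In the state $\Psi_N$ we therefore have, in probability,
\begin{equation}
\frac{g^2N_b}V\to w^2,\qquad
\frac1V\sum_k\frac{1-n_k}{h(k)}\to\int_p\frac{\hat\kappa}{\hat\kappa^2+w^2}.
\label{eq-lln}
\end{equation}
Both quantities are uniformly bounded.

Next, Eq.~(\ref{eq-dark}) gives
\begin{equation}
h(k)\,c_{k\up}\Psi_N=gV^{-1/2}b_0\,c^\dag_{Q-k\dn}\Psi_N .
\label{eq-kdark}
\end{equation}
Taking squared norms and using Eq.~(\ref{eq-lln}) yields the momentum distribution.
Multiplying Eq.~(\ref{eq-kdark}) by $c_{Q-k\dn}/h(k)$ and summing over $k$ yields
\begin{equation}
\frac{P_Q}{\sqrt V}\Psi_N=\frac{g\,b_0}{\sqrt V}\,\frac1V\sum_k\frac{1-n_k}{h(k)}\,\Psi_N .
\end{equation}
Its squared norm gives the limit in Eq.~(\ref{eq-odlro}).

For $q\ne Q$, the vector $c_{q-k\dn}c_{k\up}\Psi_N$ has exactly one $\dn$ atom without a partner, at momentum $Q-k$.
These $V$ vectors are orthogonal, so $\mathcal P(q)\le1$. \endpf

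The condensate has a single peak, located exactly at $Q$, and its weight does not depend on $Q$.
In the thermodynamic limit $Q$ can approach any point of the Brillouin zone.
The pairs need not be small.
For $\hat\kappa(p)=\kappa_0+2\kappa_1\sum_a(1-\cos p_a)$, their wave function $R^{-1}$ extends over a distance of order $\sqrt{\kappa_1/\kappa_0}$ when $\kappa_1\gg\kappa_0$.

\subsection{Ground state and gaps}

In this subsection $R$ is any matrix satisfying Eq.~(\ref{eq-assume}), and no translation symmetry is assumed.
Let $\Delta>0$ be the lowest eigenvalue of $R^\dag MR$, and let $r>0$ satisfy $RR^\dag\ge r^2$.
Let $U_q$ be the diagonal matrix with entries $\ee^{\ii q\cdot j}$.

\begin{theorem}[Uniqueness and gaps]\label{th-gap}
\leavevmode
\begin{enumerate}
\item[(a)] For every particle number, $H\ge2\Delta|S^z|$.
\item[(b)] For $\mathcal N=2N$, the state $\Psi_N$ is the unique ground state of $H$ and has energy zero.
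The gap above it is at least
\begin{equation}
\gamma=\Big[\frac1\Delta+\frac{1+g^2/r^2}\lambda\Big]^{-1}.
\end{equation}
\item[(c)] For $N\ge1$ and any $q\ne0$, this gap is at most $\epsilon_b(q)+g^2\|M\|\,\|[U_q,R]\|^2/r^2$.
\end{enumerate}
\end{theorem}

\pf Let $H_\up$ and $H_\dn$ be the two spin components of the first term of Eq.~(\ref{eq-H}), and put $H_1=H_\up+T_b$.
Then $0\le H_\up\le H_1\le H$.
We find the kernels of $H_\up$ and $H_1$ and then bound their nonzero eigenvalues.

\textit{Step 1: kernels.} The operator
\begin{equation}
G=g\sum_{jl}(R^{-1})_{lj}\,b_j\,c^\dag_{l\up}c^\dag_{j\dn}
\end{equation}
is nilpotent and conserves $\mathcal N$ and $S^z$.
Its commutator series terminate after one term and give
\begin{equation}
D_{j\up}=\sum_lR_{jl}\,\ee^Gc_{l\up}\ee^{-G},\qquad
b_q=\ee^Gb_q\ee^{-G},\qquad
A^\dag=\ee^Gb_0^\dag\ee^{-G}.
\label{eq-sim}
\end{equation}
Since $M>0$ and $R$ is invertible, $H_\up\psi=0$ exactly when $\ee^{-G}\psi$ contains no $\up$ atom.
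In particular, $H_\up$ has no zero mode with $S^z>0$.

For $H_1\psi=0$, all molecules in $\ee^{-G}\psi$ must in addition have $q=0$.
If $S^z=0$, there are no $\dn$ atoms either.
The kernel of $H_1$ with $S^z=0$ and $\mathcal N=2N$ is thus spanned by $\ee^G(b_0^\dag)^N\vac=\Psi_N$.

\textit{Step 2: an identity for $H_1^2$.}
Write $H_1=\sum_\mu a_\mu^\dag a_\mu$, where the $a_\mu$ are the odd operators $\sum_l(M^{1/2})_{jl}D_{l\up}$ and the even operators $\epsilon_b(q)^{1/2}b_q$.
By Eq.~(\ref{eq-sim}), two odd operators anticommute and all other pairs commute.
Let $[\,\cdot\,,\cdot\,\}$ be the anticommutator for two odd operators and the commutator otherwise.
Reordering gives
\begin{equation}
H_1^2=\sum_\mu a_\mu^\dag H_1a_\mu+\sum_{\mu\mu'}a_\mu^\dag\,[a_\mu,a_{\mu'}^\dag\}\,a_{\mu'} .
\label{eq-square}
\end{equation}
Besides $[b_j,b_l^\dag]=\delta_{jl}$, the brackets we need are
\begin{equation}
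\{D_{j\up},D^\dag_{l\up}\}=(RR^\dag)_{jl}+g^2\delta_{jl}\,(b_j^\dag b_j+c^\dag_{j\dn}c_{j\dn}),\qquad
[b_j,D^\dag_{l\up}]=-g\,\delta_{jl}\,c_{j\dn}.
\end{equation}
For a vector $\psi$, set
\begin{equation}
u_j=\sum_lM_{jl}D_{l\up}\psi,\qquad v_j=V^{-1/2}\sum_q\ee^{\ii q\cdot j}\epsilon_b(q)\,b_q\psi .
\end{equation}
The terms containing $v_j$ or $c_{j\dn}$ complete a square, and Eq.~(\ref{eq-square}) becomes
\begin{equation}
\|H_1\psi\|^2=\sum_\mu\langle a_\mu\psi,H_1a_\mu\psi\rangle+X+Y+g^2\sum_j\|b_ju_j\|^2,
\label{eq-bochner}
\end{equation}
where
\begin{equation}
X=\sum_{jl}(RR^\dag)_{jl}\langle u_j,u_l\rangle,\qquad
Y=\sum_j\|v_j-g\,c_{j\dn}u_j\|^2 .
\end{equation}
Every term on the right of Eq.~(\ref{eq-bochner}) is nonnegative.
The same identity holds for $H_\up$ if we keep only the odd $a_\mu$ and set $v_j=0$.

The inequality $R^\dag MR\ge\Delta$ is equivalent to $M^{-1}\le RR^\dag/\Delta$. Hence
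\begin{equation}
\langle\psi,H_\up\psi\rangle=\sum_{jl}(M^{-1})_{jl}\langle u_j,u_l\rangle\le X/\Delta .
\label{eq-X}
\end{equation}

\textit{Step 3: proof of (a).}
Let $e_s$ be the infimum of $H_\up$ over all particle numbers at $2S^z=s$, so that $e_0\ge0$.
Let $\psi$ be a normalized eigenvector of $H_\up$ with $s\ge1$ and eigenvalue $E$.
By Step 1, $E>0$.
Each odd $a_\mu$ lowers $2S^z$ by one, and $\sum_\mu\|a_\mu\psi\|^2=E$.
Equations (\ref{eq-bochner}) and (\ref{eq-X}) give $E^2\ge e_{s-1}E+\Delta E$.
Therefore $e_s\ge e_{s-1}+\Delta$, and $e_s\ge s\Delta$ by induction.
The spin rotation $c_\up\to c_\dn$, $c_\dn\to-c_\up$ leaves $H$ invariant and covers $s<0$.

\textit{Step 4: proof of (b).}
Put $\|v\|^2=\sum_j\|v_j\|^2$ and define $\|u\|$ in the same way.
Since $\|c_{j\dn}\|=1$,
\begin{equation}
\|v\|\le\sqrt Y+g\|u\|\le\sqrt Y+(g/r)\sqrt X .
\end{equation}
Consequently
\begin{equation}
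\langle\psi,T_b\psi\rangle\le\|v\|^2/\lambda\le(1+g^2/r^2)(X+Y)/\lambda .
\end{equation}
Adding Eq.~(\ref{eq-X}) gives $\gamma\langle\psi,H_1\psi\rangle\le X+Y\le\|H_1\psi\|^2$.
Every nonzero eigenvalue of $H_1$ is thus at least $\gamma$.
By Step 1, $H\ge H_1\ge\gamma$ on the orthogonal complement of $\Psi_N$ at $S^z=0$.
For $S^z\ne0$, part (a) gives $H\ge2\Delta>\gamma$.
Finally, $H\Psi_N=0$ by Eq.~(\ref{eq-dark}).

\textit{Step 5: proof of (c).}
Put $A_q^\dag=\ee^Gb_q^\dag\ee^{-G}$ and $\chi=A_q^\dag\Psi_{N-1}$.
Then $H_\up\chi=0$ and $\langle\chi,T_b\chi\rangle=\epsilon_b(q)\|\Psi_{N-1}\|^2$.
A direct calculation gives
\begin{equation}
[D_{j\dn},A_q^\dag]=\frac g{\sqrt V}\sum_l\big([U_q,R]\,R^{-1}\big)_{jl}\,c^\dag_{l\up},
\end{equation}
so that $\langle\chi,H_\dn\chi\rangle\le g^2\|M\|\,\|[U_q,R]\|^2r^{-2}\|\Psi_{N-1}\|^2$.
The part of $\chi$ with a molecule at momentum $q$ is $b_q^\dag\Psi_{N-1}$.
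It is orthogonal to $\Psi_N$ and to the rest of $\chi$.
The projection of $\chi$ orthogonal to $\Psi_N$ therefore has norm at least $\|\Psi_{N-1}\|$, and the variational principle gives (c). \endpf

By (a), every state with an odd number of atoms has energy at least $\Delta$.
A Zeeman term $-2BS^z$ does not change the ground state when $|B|<\Delta$.
The constant $\Delta$ is the best one valid at all fillings, because a single atom attains it.

For a fixed traveling wave, $\|[U_q,R]\|=O(|q|)$.
If $M$ and $M^{-1}$ are bounded uniformly in $\ell$, parts (b) and (c) show that the gap lies between two constant multiples of $\ell^{-2}$.
Neither constant depends on $N$.

\subsection{Stiffness and stability}

We return to the traveling wave, with a translation-invariant $M$.
Assume $M(p)\ge m>0$ and $r\le\hat\kappa(p)\le r_+$ for all $p$, and fix $\mathcal N=2N$ with $\rho=N/V>0$.
Twisting the boundary condition along the first axis by an angle $\theta$ per atom
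shifts the arguments of $h$ and $M$ by $\theta/\ell$, and that of $\epsilon_b$ by $2\theta/\ell$.

\begin{theorem}[Stiffness and stability]\label{th-stiff}
\leavevmode
\begin{enumerate}
\item[(a)] For $0<|\theta|\le\pi/2$, the ground-state energy with twist $\theta$ satisfies
\begin{equation}
E_0(\theta)\ge N\Big[\frac{1+2g^2/r^2}{4t_b\sin^2(\theta/\ell)}+\frac1{mr^2}\Big]^{-1}.
\label{eq-stiff}
\end{equation}
\item[(b)] Without twist, take any pure or mixed state, and define
\begin{equation}
\xi=\sqrt{\frac{\langle H\rangle}V}\,\Big(\frac1{\sqrt m}+g\sqrt{\frac2\lambda}\Big),\qquad
n_*=\frac{g^2\rho}{2r_+^2+g^2(1+\rho)} .
\end{equation}
If $\xi\le r\sqrt{n_*}/2$, then $\mathcal P(Q)/V\ge r^2n_*^2/(16g^2\rho)$.
\end{enumerate}
\end{theorem}

\pf Mixed states are treated by purification.
In both parts, write $E$ for the mean energy, so that $\sum_{j\sigma}\langle D^\dag_{j\sigma}D_{j\sigma}\rangle\le E/m$.
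We apply triangle inequalities in the direct sum over $j$ and $\sigma$.

(a) The lowest molecular energy is now $4t_b\sin^2(\theta/\ell)$, so $\langle N_b\rangle\le E/[4t_b\sin^2(\theta/\ell)]$.
Equation (\ref{eq-D}) gives $r\langle N_c\rangle^{1/2}\le\sqrt{E/m}+g\langle2N_b\rangle^{1/2}$, and hence
$\langle N_c\rangle/2\le(E/m+2g^2\langle N_b\rangle)/r^2$.
Inserting both bounds into $N=\langle N_b\rangle+\langle N_c\rangle/2$ proves Eq.~(\ref{eq-stiff}).

(b) Put $n=\langle N_c\rangle/V$, $N_0=b_0^\dag b_0$ and $N_+=N_b-N_0$. Then $\langle N_+\rangle\le E/\lambda$.

We first bound $n$ from below.
Separating the $q=0$ part of $b_j$ in Eq.~(\ref{eq-D}) gives
\begin{equation}
gV^{-1}\langle N_0(2V-N_c)\rangle^{1/2}\le r_+\sqrt n+\xi .
\end{equation}
Square this inequality and use $N_0(2V-N_c)\ge2VN_0-NN_c$ and $N_0=N-N_c/2-N_+$.
Since $2g^2\langle N_+\rangle/V\le\xi^2$, we find
\begin{equation}
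n\ge\frac{2g^2\rho-3\xi^2}{2r_+^2+g^2(1+\rho)} .
\end{equation}
The hypothesis implies $\xi^2\le g^2\rho/8$, so $n\ge n_*$.

We then use the operator identity
\begin{equation}
\sum_{j\sigma}\ee^{\ii Q\cdot j}c^\dag_{j\sigma}D_{j\sigma}=\sum_{k\sigma}h(k)\,c^\dag_{k\sigma}c_{k\sigma}-2g\sum_qP^\dag_{Q+q}b_q .
\end{equation}
By the Cauchy-Schwarz inequality, the expectation of the left side has modulus at most $\sqrt{nVE/m}$.
Because $\sum_q\mathcal P(q)\le nV/2$, the terms with $q\ne0$ contribute at most $g\sqrt{2nVE/\lambda}$.
The term with $q=0$ contributes at most $2g\sqrt{N\mathcal P(Q)}$.
Dividing by $V$, we obtain
\begin{equation}
2g\sqrt{\rho\,\mathcal P(Q)/V}\ge rn-\xi\sqrt n\ge rn_*/2 ,
\end{equation}
which proves (b). \endpf

Part (a) shows that a twist costs an energy of at least a constant times $\theta^2\ell^{d-2}$, so the phase stiffness is positive.

Part (b) controls imperfections.
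Let $W$ be any number-conserving perturbation with $\|W\|\le\zeta V$, such as a direct hopping of the $c$ atoms or an error in the resonance condition.
A ground state of $H+W$ has $\langle H\rangle\le2\zeta V$, as one sees by using $\Psi_N$ as a trial state.
It therefore retains a condensate at exactly $Q$ whenever $\zeta$ is below an explicit constant times $\ell^{-2}$.
This tolerance is an extensive factor larger than the condition $\|W\|\lesssim\gamma$ of ordinary perturbation theory.

\section{Experimental realization}\label{sec-exp}

The simplest version of Eq.~(\ref{eq-model}) has an on-site drive, $R_{jl}=\Omega\,\ee^{-\ii Q\cdot j}\delta_{jl}$, which is automatically symmetric.
It needs two spin states in each of two internal levels, and a state-dependent lattice that is deep for $c$ and shallower for $f$.
It also needs a molecular state coupled to the $cf$ singlet.
A spin-independent optical transition then supplies the drive.
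The atoms receive the momentum $-Q$ from the light, so $Q$ is selected by the beam geometry.
The resonance $E_b=\omega$ can be set with either the laser frequency or the magnetic field.
No light has to address the molecule.

Alkaline-earth-like atoms provide two long-lived levels and interorbital bound states \cite{ofr}, and are natural candidates.
We have not established that a particular species meets all the requirements.
Like Eq.~(\ref{eq-zw}), the model neglects background collisions among $c$ atoms and molecules.

Extended pairs require off-site elements of $R$.
If both levels have the same real Wannier functions $\mathcal W_j$, then
$R_{jl}=\int\dd^dx\,\mathcal W_j(x)\Omega(x)\mathcal W_l(x)$ is symmetric for any optical profile $\Omega(x)$.
The direct hopping of the $c$ atoms must then be suppressed by other means.

At $g=0$ the state $\Psi_N$ is a condensate of molecules at rest.
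Theorem \ref{th-gap} keeps the gap of $H$ above a constant times $\ell^{-2}$ while $g$ is raised, so this condensate is connected adiabatically to the FF state.
The pairing can be detected through correlations between atoms at $k$ and $Q-k$ after time of flight.

\section{Discussions}\label{sec-diss}

A uniform vector potential also moves a pair condensate to finite momentum, but it moves the band along with it.
The paired atoms then have equal band energies.
In our case Eq.~(\ref{eq-band}) gives
\begin{equation}
\frac{\epsilon(k)}{\epsilon(Q-k)}=\frac{M(k-Q)}{M(-k)} .
\end{equation}
For nearest-neighbor hopping $t_f\ne0$ of the $f$ atoms, $M(p)^{-1}=\Gamma_0+2t_f\sum_a\cos p_a$ with $\Gamma_0>2d|t_f|$.
The ratio is then identically one only if $Q=0$ modulo a reciprocal lattice vector.
A common shift of all atomic momenta does not change this mismatch.

The point is clearest in a nearest-neighbor member of the family (\ref{eq-H}).
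Take $R_{jl}=\ee^{-\ii Q\cdot j}\delta_{jl}$.
Choose $M$ so that $R^\dag MR$ is the real hopping matrix $\epsilon_{jl}$ with band $\mu_0-2\tilde t\sum_a\cos k_a$, where $\mu_0>2d\tilde t>0$.
Expanding Eq.~(\ref{eq-H}) gives
\begin{align}
H={}&\sum_{jl\sigma}\epsilon_{jl}c^\dag_{j\sigma}c_{l\sigma}+T_b
-g\sum_{jl}\epsilon_{jl}\big[\ee^{\ii Q\cdot l}b_l(c^\dag_{j\up}c^\dag_{l\dn}-c^\dag_{j\dn}c^\dag_{l\up})+\mathrm{H.c.}\big]\notag\\
&+g^2\sum_{jl\sigma}\epsilon_{jl}\,\ee^{\ii Q\cdot(l-j)}\,b_j^\dag b_l\,c_{j\sigma}c^\dag_{l\sigma}.
\end{align}
This contains the atomic hopping and the phase-modulated conversion of Eq.~(\ref{eq-zw}).
The additional terms are molecular hopping, conversion on bonds, and atom-molecule scattering.
The band is even and has its minimum at $k=0$, yet the unique ground state has its pairs at $Q$.
Requiring real, negative hopping amplitudes fixes the atomic gauge up to a constant phase, so this momentum is physical.
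This is the state that Ref.~\cite{zw} set out to produce.

The control extends beyond momentum.
Theorems \ref{th-floquet} and \ref{th-gap} hold for every symmetric invertible $R$.
Any invertible singlet pair wave function is therefore obtained from some drive, although not necessarily from one of short range.
An on-site drive with nonvanishing profile $\Omega_j$ gives the pair wave function $g/\Omega_j$, which can carry modulations or vortices.

The closest driven proposal is that of He, Hu and Liu \cite{hhl}.
They use a dark state among molecular levels and find $Q$ by minimizing a mean-field energy within a plane-wave ansatz.
Robertson \textit{et al.} \cite{robertson} described, in mean-field theory, a dark superposition of a molecular condensate and a paired Fermi gas, in which an excited molecular level is empty.
Here the empty level is a fermionic atom.
Emptying it imposes one condition for each site and spin, and these conditions determine the full many-body state.

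Among exact results, the $\eta$-paired ground states of Refs.~\cite{bks,mc} consist of on-site pairs.
Away from the zone corner they require a correlated hopping that conserves the number of doubly occupied sites.
The solutions of Refs.~\cite{qgn,wws,wly} are projected onto flat bands, whose wave functions determine the momentum.
Our solution needs neither property, and $Q$ is a free parameter of the drive.

Several ideas used here come from earlier work.
The form $(A^\dag)^N\vac$ is that of $\eta$-pairing states \cite{yang89} and of dark-state polaritons \cite{fl}.
Number-conserving operators that annihilate paired states were used in Refs.~\cite{tanaka,diehl,iemini}.
Bounding a gap through $H^2\ge\gamma H$ is a standard strategy \cite{knabe},
and Eq.~(\ref{eq-bochner}) is analogous to the Bochner formula for a conjugated Laplacian \cite{witten}.

The results have three limits.
First, they concern the model (\ref{eq-model}), which has an extra level and no direct hopping of the $c$ atoms.
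Second, the solution lies at a tuned point.
The ground-state energy vanishes for every $N$, so the compressibility is infinite and the collective gap scales as $\ell^{-2}$, as for an ideal Bose gas.
We prove long-range order and stiffness, but no positive critical velocity.
We do not prove that the order survives a fixed generic perturbation, or a fixed positive temperature, as $\ell\to\infty$.
Third, the passage from $K$ to $H$ is controlled at fixed size.
Theorems \ref{th-floquet} and \ref{th-order} do not use that passage, and they hold for the driven system at every size and frequency.

\section{Summary}\label{sec-summary}

A Raman drive and a Feshbach coupling that share an auxiliary atomic level produce an exact paired dark state.
For a traveling wave, this state has FF long-range order at the momentum set by the light, in any dimension and at any filling.
It is the unique ground state of the effective Hamiltonian, with a pairing gap and a positive stiffness.
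Direct control of the pair momentum in a spin-balanced gas is thus established in a short-range lattice model, without a mean-field approximation.

\end{document}
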